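\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\Inv}{\mathsf{R}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
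\allowdisplaybreaks

\begin{document}
\title{Chern classes of moduli of stable bundles and Bethe roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Newstead--Ramanan conjecture, proved by Gieseker in rank two and by Teleman and Woodward in general, says that the Chern classes of the moduli space of stable bundles of rank $r$ and coprime degree on a curve of genus $g$ vanish above degree $r(r-1)(g-1)$. We show that this bound is sharp in every rank, degree and genus by computing the last Chern class. It is a power of the discriminant of the universal bundle, multiplied by the number of subgroups of index $r$ in the free group on $g$ generators. In rank two we also prove that every Chern number which the conjecture does not force to vanish is strictly positive.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Context}
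Let $C$ be a smooth projective complex curve of genus $g\geq 2$ and let $r\geq 2$ and $d$ be coprime integers. We denote by $N$ the moduli space of stable bundles of rank $r$ on $C$ with a fixed determinant of degree $d$. It is a smooth projective variety of dimension $(r+1)\nu$, where
\[
\nu\coloneqq (r-1)(g-1).
\]
Its Chern classes $c_j(N)\in H^{2j}(N,\Q)$ stop well before the top degree.

\begin{theorem}[Newstead--Ramanan conjecture, \cite{Gieseker,TW}]\label{thm:NR}
We have $c_j(N)=0$ for all $j>r\nu$.
\end{theorem}

The rank two case goes back to \cite{Newstead} and was proved by Gieseker \cite{Gieseker}, and again by Zagier \cite{Zagier}. Rank three was treated by Kiem and Li \cite{KL}, and arbitrary rank by Teleman and Woodward \cite{TW}. There is a companion vanishing theorem for the Pontryagin ring, which Earl and Kirwan \cite{EK} proved in all ranks and showed to be sharp. For Chern classes, sharpness has to our knowledge remained open beyond rank two.

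Let $\E$ be a universal bundle on $C\times N$, let $p\in C$ be a point and let $x_1,\ldots,x_r$ be the Chern roots of $\E_p$. Consider the discriminant
\[
\delta\coloneqq c_{r(r-1)}(\End \E_p)=\prod_{j\neq l}(x_j-x_l).
\]
Let further $a_r$ be the number of subgroups of index $r$ in the free group on $g$ generators. Equivalently, $(r-1)!\,a_r$ is the number of $g$-tuples in the symmetric group $S_r$ which generate a transitive subgroup. By \cite{Hall} one has
\[
\sum_{r\geq 1}a_r\frac{q^r}{r}=\log\sum_{n\geq 0}(n!)^{g-1}q^n ,
\]
so that $a_2=2^g-1$ and $a_3=3\cdot 6^{g-1}-3\cdot 2^{g-1}+1$.

\begin{theorem}\label{thm:top}
For all $g$, $r$ and $d$ as above:
\begin{enumerate}
\item\label{it:class} In $H^*(N,\Q)$ we have
\[
c_{r\nu}(N)=a_r\cdot\delta^{g-1}.
\]
\item\label{it:numbers} For any partition $\mu=(\mu_1,\ldots,\mu_\ell)$ of $\nu$ we have
\[
\int_N c_{r\nu}\,c_{\mu_1}\cdots c_{\mu_\ell}=2^{\nu}\,r^{r(g-1)}\,a_r\,\frac{\nu!}{\mu_1!\cdots\mu_\ell!}.
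\]
\end{enumerate}
In particular $c_{r\nu}(N)\neq 0$, so Theorem \ref{thm:NR} is always sharp.
\end{theorem}

In rank two we can determine the sign of every Chern number.

\begin{theorem}\label{thm:ranktwo}
Let $r=2$ and let $\mu_1\geq\ldots\geq\mu_\ell$ be a partition of $3g-3$. Then $\int_Nc_{\mu_1}\cdots c_{\mu_\ell}$ is a nonnegative multiple of $8^{g-1}$, and it is zero if and only if $\mu_1>2g-2$.
\end{theorem}

\begin{remark}
\begin{enumerate}
\item The numbers in Theorem \ref{thm:top}\eqref{it:numbers} do not depend on $d$.
\item It follows that $T_N$ never has $\nu+1$ continuous sections which are everywhere linearly independent over $\C$.
\item We do not prove an analogue of Theorem \ref{thm:ranktwo} for $r\geq 3$. In higher rank our results concern only the Chern numbers which contain the factor $c_{r\nu}$.
\end{enumerate}
\end{remark}

We will deduce Theorem \ref{thm:top} from a statement in K-theory, where Euler characteristics on $N$ are finite sums over the solutions of a system of Bethe equations.

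\subsection{Bethe roots}
Let $\K$ be the ring of symmetric Laurent polynomials in $z=(z_1,\ldots,z_r)$ over $\C$ which are homogeneous of degree zero. This is the complexified representation ring of $\mathrm{PGL}_r$. We write $\partial_j=z_j\,\partial/\partial z_j$. Fix $V\in\K$ and an integer $k\geq 1$. The \emph{Bethe equations} are
\begin{equation}\label{eq:bethe}
F_j(z)\coloneqq z_j^k\,e^{-s\,\partial_jV(z)}\prod_{l\neq j}\frac{z_j-tz_l}{tz_j-z_l}=1,\qquad j=1,\ldots,r.
\end{equation}
By a \emph{Bethe root} we mean a solution $z\in\C[[t,s]]^r$ whose entries have nonzero and pairwise distinct constant terms. We identify Bethe roots which differ by a permutation of the entries. Each of them has a weight
\[
\Theta(z)\coloneqq \det\big(\partial_l\log F_j\big)_{j,l}\cdot\prod_{j\neq l}\frac{1-tz_j/z_l}{1-z_j/z_l}.
\]

At $t=1$ the product in \eqref{eq:bethe} disappears. For $\bn=(n_1,\ldots,n_r)\in\Z^r$ let $w^\bn\in\C[[s]]^r$ be the unique solution of
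\begin{equation}\label{eq:abelian}
w_j^k\,e^{-s\,\partial_jV(w)}=1,\qquad w_j|_{s=0}=e^{2\pi\ii n_j/k},
\end{equation}
and let
\[
B^\bn\coloneqq k\Id-s\big(\partial_j\partial_lV(w^\bn)\big)_{j,l}
\]
be the logarithmic Jacobian matrix of this system. We put $|\bn|=\sum_jn_j$ and denote the stabilizer of $\bn$ in $S_r$ by $\Aut(\bn)$.

\begin{theorem}\label{thm:roots}
The Bethe roots can be labelled as $z^\bn$, where $\bn$ runs over the integer vectors with $k>n_1\geq\ldots\geq n_r\geq 0$, so that the following hold.
\begin{enumerate}
\item\label{it:product} $\prod_jz^\bn_j=e^{2\pi\ii|\bn|/k}$.
\item\label{it:limit} For any $U\in\K$, each $s$-coefficient of $\Theta(z^\bn)^{g-1}U(z^\bn)$ converges near $t=0$ and continues analytically along $[0,1)$. Coefficientwise in $s$ we have
\[
\lim_{t\to 1}\Theta(z^\bn)^{g-1}U(z^\bn)=\big(|\Aut(\bn)|\cdot\det B^\bn\big)^{g-1}\,U(w^\bn).
\]
\end{enumerate}
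\end{theorem}

The factor $|\Aut(\bn)|$ cannot be seen by setting $t=1$ in \eqref{eq:bethe}. It comes from the entries of $z^\bn$ which collide in the limit, and it is the source of the number $a_r$.

\subsection{The main theorem}
Choose a theta characteristic $K_C^{1/2}$ and let $\pi$ denote the projection along $C$. For a virtual representation $V$ we write
\[
V_p\coloneqq V(\E_p),\qquad \Ind V\coloneqq R\pi_*\big(V(\E)\otimes K_C^{1/2}\big).
\]
By Grothendieck--Riemann--Roch, $\ch\Ind V=\pi_*\ch V(\E)$. We also need the line bundles
\[
\D\coloneqq\det R\pi_*\big(\E\otimes K_C^{1/2}\big)^{-1},\qquad L\coloneqq \D^{r}\otimes(\det\E_p)^{d}.
\]
On $N$ we put $\omega=c_1(L)$. Grothendieck--Riemann--Roch gives $c_1(N)=2\omega$.

Let $\mathbf 1=(1,\ldots,1)$ and let $J$ be the $r\times r$ matrix with all entries equal to $1$. Since $V\in\K$ is symmetric and invariant under scaling, we have $\partial_jV(\mathbf 1)=0$ and there is a number $\kappa_V$ with
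\[
\big(\partial_j\partial_lV(\mathbf 1)\big)_{j,l}=\kappa_V\,(\Id-J/r).
\]
Finally, let $\Delta\coloneqq\prod_{j\neq l}(1-z_j/z_l)\in\K$ and $\lambda_{-t}\coloneqq\sum_j(-t)^j\Lambda^j$.

\begin{theorem}\label{thm:main}
Let $U,V\in\K$ and $m\in\Z$. Put $\Phi=U_p\otimes e^{s\Ind V}$ and
\[
P\coloneqq r^{g-1}\,(rm-s\kappa_V)^{\nu}\,U(\mathbf 1).
\]
Then, as power series in $s$ whose coefficients are polynomials in $t$,
\begin{align}
\chi\big(N,\lambda_{-t}\Omega_N\otimes L^m\otimes\Phi\big)&\equiv a_r\,P\cdot(1-t)^\nu \mod (1-t)^{\nu+1},\label{eq:main1}\\
\chi\big(N,\Delta_p^{g-1}\otimes L^{m-1}\otimes\Phi\big)&=P.\label{eq:main2}
\end{align}
\end{theorem}

\subsection{Content}
In Section \ref{sec:index} we recall the index formula of \cite{TW} and transfer it from the stack of all bundles to $N$. Section \ref{sec:main} contains the proofs of Theorems \ref{thm:main}, \ref{thm:top} and \ref{thm:ranktwo}. Theorem \ref{thm:roots} is proved in Section \ref{sec:roots}. Section \ref{sec:aux} collects two lemmas, one on Hermite polynomials and one on cylindric tableaux.

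\subsection{Related work}
The closest earlier work is \cite{TW}. Teleman and Woodward obtain Theorem \ref{thm:NR} by showing that each term in their index formula for the K\"ahler differentials vanishes to a certain order at $t=1$. We use their formula and take the same limit. The new steps are the evaluation of the leading terms and their summation. These terms are weighted by roots of unity, so it is not clear beforehand that their sum is nonzero.

The nonvanishing of $\delta^{g-1}$ is due to Earl and Kirwan \cite{EK}. For $r=2$, Theorem \ref{thm:top} can also be extracted from the formulas of Thaddeus \cite{Thaddeus} and Zagier \cite{Zagier}, which are our starting point for Theorem \ref{thm:ranktwo}. Positivity of all Chern numbers has been observed in low dimensions for Hilbert schemes of points and generalized Kummer varieties \cite{EGL,Nieper}. We say nothing about those spaces here.

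For $s=0$, the system \eqref{eq:bethe} consists of the Bethe equations of the $q$-boson model, see \cite{Korff}. In Section \ref{sec:roots} we use the convexity argument of Yang and Yang \cite{YY}, as well as Gaudin's observation \cite{Gaudin} that colliding Bethe roots of the Bose gas are described by zeros of Hermite polynomials.

\section{The index formula on the moduli space}\label{sec:index}

Let $\M$ be the stack of all rank $r$ bundles on $C$ and let $\Omega_\M$ be the K-theory class of its cotangent complex. We define $V_p$, $\Ind V$, $\D$ and $L$ on $\M$ by the same formulas as on $N$. In our notation, the case of the index formula that we need is the following.

\begin{theorem}[{\cite[Theorem 2.15 and Section 6]{TW}}]\label{thm:TW}
Let $k\geq 1$ and $V\in\K$, and let $U$ be any symmetric Laurent polynomial. Then in $\C[[t,s]]$
\[
\chi\big(\M,\lambda_{-t}\Omega_\M\otimes\D^k\otimes U_p\otimes e^{s\Ind V}\big)=(1-t)^{r(g-1)}\sum_z\Theta(z)^{g-1}U(z),
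\]
where the sum runs over the Bethe roots.
\end{theorem}

We also use the localization formula of \cite[Section 1]{TW}. Let $\tau=(r_j,d_j)_{j=1}^\ell$ be a Harder--Narasimhan type, with decreasing slopes. Let $\M_\tau$ be the product of the stacks of semistable bundles $E_j$ of rank $r_j$ and degree $d_j$. On it we have the classes
\[
T_-=\bigoplus_{j<l}\operatorname{Ext}^1(E_j,E_l),\qquad T_+=\bigoplus_{j<l}R\!\operatorname{Hom}(E_l,E_j)[1].
\]
The first is a vector bundle, since $\operatorname{Hom}(E_j,E_l)=0$ for $j<l$. For each coefficient $\mathcal F$ of a class as in Theorem \ref{thm:TW}, the localization formula says
\begin{equation}\label{eq:loc}
\chi(\M,\mathcal F)=\sum_\tau(-1)^{\operatorname{rk}T_-}\,\chi\big(\M_\tau,\mathcal F\otimes\det T_-\otimes\Sym(T_-\oplus T_+^\vee)\big).
\end{equation}

\begin{proposition}\label{prop:onN}
Let $U,V\in\K$ and $b\geq 0$, and put $\Phi=U_p\otimes e^{s\Ind V}$. For all sufficiently large $m$ we have in $\C[[t,s]]/(s^{b+1})$
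\[
m^g\,\chi\big(N,\lambda_{-t}\Omega_N\otimes L^m\otimes\Phi\big)=(1-t)^\nu\sum_z\Theta(z)^{g-1}\,U(z)\prod_jz_j^{dm},
\]
where the sum runs over the Bethe roots for $k=rm$.
\end{proposition}

\begin{proof}
We apply \eqref{eq:loc} to $\lambda_{-t}\Omega_\M\otimes L^m\otimes\Phi$. The bound on $m$ has to be independent of the power of $t$, so we go through the weight argument.

On bundles of degree $d'$ the scalars act on this class with weight $mr(d-d')$. Hence only types of total degree $d$ contribute. Let $\tau$ be such a type with $\ell\geq 2$, and consider the rational cocharacter $\xi$ which acts on $E_j$ with weight $\xi_j=d_j/r_j-d/r$. Both $T_-$ and $T_+^\vee$ have negative $\xi$-weights. Moreover
\[
\Omega_\M|_{\M_\tau}=T_-^\vee+\Omega_{\M_\tau}+T_+^\vee\qquad\text{and}\qquad\Lambda^jT_-^\vee\otimes\det T_-=\Lambda^{\operatorname{rk}T_--j}\,T_-.
\]
Therefore all weights of $\lambda_{-t}\Omega_\M\otimes\det T_-\otimes\Sym(T_-\oplus T_+^\vee)$ are $\leq 0$. The weight of $L$ is
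\[
-r\sum_jd_j\xi_j+d\sum_jr_j\xi_j=-r\sum_jr_j\xi_j^2\leq-(\xi_1-\xi_\ell),
\]
where we used that $rr_1\xi_1$ and $-rr_\ell\xi_\ell$ are positive integers. Modulo $s^{b+1}$, the weights of $\Phi$ are at most $c\cdot(\xi_1-\xi_\ell)$ for a constant $c$ which depends only on $U$, $V$ and $b$. For $m>c$ all weights in the term of $\tau$ are thus negative, and this term vanishes.

What remains is the Euler characteristic on the moduli space $\mathcal U$ of all stable bundles of rank $r$ and degree $d$. There $\Omega_\M=\Omega_{\mathcal U}-\mathcal O$. Tensor product defines an \'etale cover $N\times\operatorname{Pic}^0(C)\to\mathcal U$ of degree $r^{2g}$. Under this cover $\Omega_{\mathcal U}$ becomes $\Omega_N\oplus\mathcal O^{g}$, the class $\Phi$ becomes a pullback from $N$, and $c_1(L)$ becomes $\omega$ plus $r^2$ times the theta divisor. By Riemann--Roch,
\[
\chi\big(\M,\lambda_{-t}\Omega_\M\otimes L^m\otimes\Phi\big)=r^{-2g}(mr^2)^g(1-t)^{g-1}\chi\big(N,\lambda_{-t}\Omega_N\otimes L^m\otimes\Phi\big).
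\]
The claim now follows from Theorem \ref{thm:TW}.
\end{proof}

\begin{remark}
The following example checks the conventions. Let $r=g=2$ and $m=d=1$, and take $U=1$ and $s=0$, so that $c=0$ above. Two Bethe roots satisfy $z_1z_2=1$ and $z_1/z_2+z_2/z_1=2t$, and have $\Theta=4(1+t)$. The third is $(1,-1)$ and has $\Theta=2(1+t)$. We obtain $\chi(N,\lambda_{-t}\Omega_N\otimes L)=6(1-t^2)$. This is the correct value for the intersection of two quadrics in $\mathbb P^5$.
\end{remark}

\section{The main computation}\label{sec:main}

\subsection{Proof of Theorem \ref{thm:main}}
The coefficients on both sides of \eqref{eq:main1} and \eqref{eq:main2} are polynomials in $m$. We may therefore fix $b$, work modulo $s^{b+1}$ and assume that $m$ is large. Set $k=rm$ and
\[
\Psi(\bn)\coloneqq(\det B^\bn)^{g-1}\,U(w^\bn)\,e^{2\pi\ii d|\bn|/r}.
\]
This is a symmetric function of $\bn\in(\Z/k)^r$. For a subgroup $\Gamma\subset S_r$ let $A(\Gamma)$ be the sum of $\Psi$ over the $\Gamma$-fixed points of $(\Z/k)^r$.

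\begin{lemma}\label{lem:sums}
For large $m$ we have $A(\Gamma)=r\,m^gP$ if $\Gamma$ is transitive, and $A(\Gamma)=0$ otherwise.
\end{lemma}

\begin{proof}
If $\Gamma$ is transitive, the fixed points are the $k$ constant vectors. For these $w^\bn$ is a multiple of $\mathbf 1$, because $\partial_jV(\mathbf 1)=0$. So $\det B^\bn=k(k-s\kappa_V)^{r-1}$, and $r$ divides $|\bn|$. Hence
\[
A(\Gamma)=k^g(k-s\kappa_V)^\nu\, U(\mathbf 1)=r\,m^gP.
\]

In general, write $\zeta_j=e^{2\pi\ii n_j/k}$. Then $w^\bn$ is found by iterating
\[
w_j=\zeta_j\exp\big(s\,\partial_jV(w)/k\big).
\]
It follows that modulo $s^{b+1}$ the function $\Psi$ is a linear combination of monomials $\prod_j\zeta_j^{\,q_j+dm}$, where $\sum_j|q_j|$ is bounded independently of $m$. Suppose that $\Gamma$ has an orbit $O$ with $|O|<r$. Summing such a monomial over the common value of the $n_j$ with $j\in O$ gives zero unless $k$ divides
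\[
dm|O|+\sum_{j\in O}q_j.
\]
Since $r$ does not divide $d|O|$, the first summand has distance at least $m$ from $k\Z$. So for large $m$ every monomial sums to zero.
\end{proof}

\begin{proof}[Proof of \eqref{eq:main1}]
Divide the identity of Proposition \ref{prop:onN} by $(1-t)^\nu$ and continue it along $[0,1)$. Theorem \ref{thm:roots} then gives
\begin{align*}
m^g\lim_{t\to1}\frac{\chi(N,\lambda_{-t}\Omega_N\otimes L^m\otimes\Phi)}{(1-t)^\nu}
&=\sum_{k>n_1\geq\ldots\geq n_r\geq0}|\Aut(\bn)|^{g-1}\,\Psi(\bn)\\
&=\frac1{r!}\sum_{\bn\in(\Z/k)^r}|\Aut(\bn)|^{g}\,\Psi(\bn)\\
&=\frac1{r!}\sum_{\sigma_1,\ldots,\sigma_g\in S_r}A\big(\langle\sigma_1,\ldots,\sigma_g\rangle\big).
\end{align*}
Exactly $(r-1)!\,a_r$ of the tuples generate a transitive subgroup. By Lemma \ref{lem:sums} the last line equals $m^ga_rP$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:main2}]
We use Proposition \ref{prop:onN} at $t=0$, with $m-1$ in place of $m$ and $\Delta^{g-1}U$ in place of $U$. Put $k'=k-r$. The Bethe equations with exponent $k'$ become
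\begin{equation}\label{eq:tzero}
z_j^{k}\,e^{-s\,\partial_jV(z)}=(-1)^{r-1}\prod_lz_l.
\end{equation}
Let $\bn\in(\Z/k)^r$ have distinct entries and let $c$ be one of the $k'$ solutions of
\[
c^{k'}=(-1)^{r-1}\prod_jw^\bn_j=(-1)^{r-1}e^{2\pi\ii|\bn|/k}.
\]
Then $z=c\,w^\bn$ solves \eqref{eq:tzero}. Every ordered Bethe root $z$ arises exactly $k$ times in this way, once for each $k$-th root $c$ of $(-1)^{r-1}\prod_lz_l$.

The logarithmic Jacobian matrix of \eqref{eq:tzero} at $z$ is $B^\bn-J$. Since $B^\bn$ is symmetric and $B^\bn\mathbf 1=k\mathbf 1$, we get
\[
\Theta(z)\Delta(z)=\det(B^\bn-J)=\frac{k'}{k}\det B^\bn.
\]
Furthermore,
\[
\prod_jz_j^{d(m-1)}=c^{k'd}\prod_j(w^\bn_j)^{d(m-1)}=(-1)^{r-1}e^{2\pi\ii d|\bn|/r},
\]
where we used that $d$ is odd if $r$ is even. As $k'/k=(m-1)/m$, this shows
\begin{align*}
m^g\,\chi\big(N,\Delta_p^{g-1}\otimes L^{m-1}\otimes\Phi\big)
&=\frac{(-1)^{r-1}}{r!}\sum_{\substack{\bn\in(\Z/k)^r\\ \text{distinct entries}}}\Psi(\bn)\\
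&=\frac{(-1)^{r-1}}{r!}\sum_{\sigma\in S_r}\operatorname{sgn}(\sigma)\,A\big(\langle\sigma\rangle\big).
\end{align*}
By Lemma \ref{lem:sums} only the $(r-1)!$ cycles of length $r$ contribute, and the result is $m^gP$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:top}}
Let $\Inv\subset H^*(N,\C)$ be the subalgebra generated by the classes $q(\E_p)$ and $\pi_*q(\E)$, where $q$ runs over the translation invariant symmetric polynomials in the Chern roots. Up to any fixed degree, such a polynomial agrees with the Chern character of an element of $\K$. By polarization, $\Inv$ is therefore spanned by the classes
\begin{equation}\label{eq:span}
\ch U_p\cdot(\ch\Ind V)^b,\qquad U,V\in\K,\quad b\geq0.
\end{equation}
Let $\mathfrak{s}=\sum_{j,l}z_j/z_l-1\in\K$ be the adjoint representation, for which $\kappa_{\mathfrak s}=2r$. From $\Omega_N=R\pi_*(\mathfrak s(\E)\otimes K_C)$ we get
\begin{equation}\label{eq:chOmega}
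\ch\Omega_N=\ch\Ind\mathfrak s+(g-1)\ch\mathfrak s_p.
\end{equation}
In particular $\Inv$ contains the Chern classes of $N$. We need the following standard fact.

\begin{lemma}\label{lem:duality}
The intersection pairing is nondegenerate on $\Inv$.
\end{lemma}

\begin{proof}
Let $q_2,\ldots,q_r$ be homogeneous generators of the translation invariant symmetric polynomials. By \cite{AB}, the K\"unneth components of the $q_j(\E)$ generate $H^*(N,\C)$. They are $q_j(\E_p)$, $\pi_*q_j(\E)$ and $2g$ odd classes $b_j^1,\ldots,b_j^{2g}$.

The mapping class group acts on $H^*(N,\C)$ by ring automorphisms which preserve the integral. It fixes the even generators and acts on each family $b_j^\bullet$ through the standard representation of $\Sp(2g,\Z)$. By Zariski density this action extends to $\Sp(2g,\C)$. This group is reductive, so the pairing is nondegenerate on its invariants.

By the first fundamental theorem of invariant theory, the invariants are generated by the even generators and the symplectic contractions of $b_j^\bullet$ with $b_l^\bullet$. Up to sign, such a contraction is
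\[
\pi_*\big(q_jq_l(\E)\big)-q_j(\E_p)\,\pi_*q_l(\E)-q_l(\E_p)\,\pi_*q_j(\E).
\]
So all invariants lie in $\Inv$. The generators of $\Inv$ are invariant, so $\Inv$ is the ring of invariants.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:top}]
Let $y_a$ be the Chern roots of $T_N$ and define classes $G_j\in\Inv$ by
\[
\ch(\lambda_{-t}\Omega_N)\td(N)=\prod_a\Big(y_a+(1-t)\frac{y_a}{e^{y_a}-1}\Big)=\sum_j(1-t)^jG_j.
\]
Then
\[
G_j=c_{(r+1)\nu-j}(N)+\text{terms of higher degree}.
\]
Theorem \ref{thm:main} with $m=0$ computes the pairings of $G_0,\ldots,G_\nu$ with the classes \eqref{eq:span}. By Lemma \ref{lem:duality} we find that $G_j=0$ for $j<\nu$, which recovers Theorem \ref{thm:NR}, and that
\begin{equation}\label{eq:Gnu}
G_\nu=a_r\,\ch(\Delta_p)^{g-1}\,e^{-\omega}\td(N).
\end{equation}
The right hand side is $a_r\delta^{g-1}$ times a class with constant term $1$. Comparing the terms of degree $r\nu$ proves part \eqref{it:class}. It also shows that $G_\nu$ is $c_{r\nu}(N)$ times a unit.

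For part \eqref{it:numbers} we write \eqref{eq:main1} as
\begin{equation}\label{eq:functional}
\int_NG_\nu\,e^{m\omega}\,\ch U_p\;e^{s\ch\Ind V}=a_r\,r^{r(g-1)}\,\big(m-s\kappa_V/r\big)^\nu\,U(\mathbf 1).
\end{equation}
The coefficient of $m^\nu$ for $U=1$ and $s=0$ gives
\begin{equation}\label{eq:degree}
\int_Nc_{r\nu}(N)\,\omega^\nu=\nu!\;r^{r(g-1)}\,a_r.
\end{equation}
The right hand side of \eqref{eq:functional} vanishes if $U$ is a multiple of $\mathfrak s-(r^2-1)$. It is unchanged if we replace $V$ by $V+c\,\mathfrak s$ and $m$ by $m+2cs$, for any $c\in\C$. Differentiating in $c$ and using Lemma \ref{lem:duality} again, we obtain
\[
G_\nu\cdot\big(\ch\mathfrak s_p-(r^2-1)\big)=0,\qquad G_\nu\cdot\big(\ch\Ind\mathfrak s+2\omega\big)=0.
\]
The same relations hold with $c_{r\nu}(N)$ in place of $G_\nu$. By \eqref{eq:chOmega} they imply $c_{r\nu}\cdot\ch_j(T_N)=0$ for all $j\geq2$. Newton's identities now give
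\[
c_{r\nu}\,c_j=c_{r\nu}\,\frac{c_1^j}{j!}=c_{r\nu}\,\frac{(2\omega)^j}{j!}\qquad\text{for all }j,
\]
and the claim follows from \eqref{eq:degree}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:ranktwo}}\label{sec:ranktwo}
Let $r=2$ and let $s_1,\ldots,s_\ell$ be variables, with elementary symmetric polynomials $e_j$. The Chern number $\int_Nc_{\mu_1}\cdots c_{\mu_\ell}$ is the coefficient of $s_1^{\mu_1}\cdots s_\ell^{\mu_\ell}$ in
\[
Z_g\coloneqq\int_N\prod_{a=1}^\ell\Big(\sum_js_a^j\,c_j(N)\Big).
\]
Put $u=x^2$ and define polynomials $R$, $I$, $M$ and $W$ in $u$ by
\[
\prod_a(1+\ii s_ax)=R(u)+\ii x\,I(u),\quad M=\prod_a(1+s_a^2u),\quad W=\sum_as_a\prod_{a'\neq a}(1+s_{a'}^2u).
\]
Thus $R=\sum_je_{2j}(-u)^j$ and $I=\sum_je_{2j+1}(-u)^j$. After inverting $e_1$, we define $\rho_n$ and $\iota_n$ by
\begin{equation}\label{eq:rhoiota}
-\frac{uR'(u)}{R(u)}=\sum_{n\geq1}\rho_nu^n,\qquad-\frac{uI'(u)}{I(u)}=\sum_{n\geq1}\iota_nu^n.
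\end{equation}

\begin{proposition}\label{prop:ranktwo}
We have
\[
Z_g=8^{g-1}\,[u^{g-1}]\;W(u)^{g-1}\Big(1+2\sum_{n\geq1}(\rho_n-\iota_n)u^n\Big).
\]
\end{proposition}

\begin{proof}
Let $\alpha$, $\beta$ and $\gamma$ be Newstead's classes of complex degrees $1$, $2$ and $3$, normalized as in \cite{Thaddeus}. The power sums of the Chern roots of $T_N$ are \cite{Newstead,Zagier}
\[
p_{2j}=2(g-1)\beta^j\quad(j\geq1),\qquad p_{2j+1}=2\alpha\beta^j-8j\gamma\beta^{j-1}\quad(j\geq 0).
\]
Let $\psi(x)=\sum_a\arctan(s_ax)$ and write $\psi(x)=x\,\eta(u)$. Expressing the logarithm of the total Chern class through power sums, we get
\begin{equation}\label{eq:totalchern}
\prod_a\Big(\sum_js_a^j\,c_j(N)\Big)=M(-\beta)^{g-1}\exp\big(2\eta(-\beta)\,\alpha+8\eta'(-\beta)\,\gamma\big).
\end{equation}
For $m+2n+3j=3g-3$, Thaddeus' formula \cite{Thaddeus} states
\[
\int_N\alpha^m\beta^n\gamma^j=(-1)^{g-j}\frac{g!\,m!}{(g-j)!\,q!}\,2^{2g-2-j}\,(2^q-2)\,B_q,\qquad q=m+j+1-g.
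\]
Here $B_q$ is the Bernoulli number, and the integral is zero for $q<0$. Since $y/\sinh y=-\sum_q(2^q-2)B_q\,y^q/q!$, this is equivalent to
\[
\int_N(-\beta)^n\,e^{X\alpha+Y\gamma}=4^{g-1}[u^{g-1}]\;u^n\,(X+uY/2)^g\,\frac{x}{\sin(Xx)},
\]
compare \cite{Zagier}. By linearity we may take $X$ and $Y$ to be power series in $-\beta$ on the left and the same power series in $u$ on the right. For \eqref{eq:totalchern} we need $X=2\eta$ and $Y=8\eta'$, so that $X+uY/2=2\psi'(x)$. Using $M\psi'=W$, we obtain
\[
Z_g=8^{g-1}[u^{g-1}]\;W^{g-1}\,\frac{2x\psi'}{\sin2\psi}.
\]
Finally $\tan\psi=xI/R$, and therefore
\[
\frac{2x\psi'}{\sin2\psi}=x\frac{d}{dx}\log\tan\psi=1+\frac{2uI'}{I}-\frac{2uR'}{R}.\qedhere
\]
\end{proof}

To control the difference $\rho_n-\iota_n$ we use cylindric tableaux. Let $\mathcal T_{n,h}$ be the set of arrays $(\tau_{i,j})$, indexed by $i\in\Z/n$ and $1\leq j\leq h$, with entries in $\{1,\ldots,\ell\}$ and
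\begin{equation}\label{eq:cyl}
\tau_{i,j}<\tau_{i,j+1},\qquad\tau_{i+1,j}\leq\tau_{i,j+1}\qquad\text{for all }i\text{ and all }j<h.
\end{equation}
The weight of an array is $\prod_{i,j}s_{\tau_{i,j}}$. By Lemma \ref{lem:cyl} below, $\rho_n$ is the total weight of $\mathcal T_{n,2}$ and $e_1^n\iota_n$ is the total weight of $\mathcal T_{n,3}$.

\begin{proof}[Proof of Theorem \ref{thm:ranktwo}]
The polynomial $e_1^n\rho_n$ is the total weight of the arrays with $h=3$ which satisfy \eqref{eq:cyl} for $j=1$, with no condition on the entries $\tau_{i,3}$. Hence
\[
Q_n\coloneqq e_1^n(\rho_n-\iota_n)
\]
is the total weight of those among them which violate \eqref{eq:cyl} for $j=2$. In particular $Q_n$ has nonnegative integer coefficients.

The coefficients of $W$ are nonnegative and $W(0)=e_1$. In each term of $[u^{g-1-n}]W^{g-1}$, at least $n$ of the $g-1$ factors contribute their constant term. So
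\[
W_n\coloneqq e_1^{-n}\,[u^{g-1-n}]W^{g-1}
\]
is also a polynomial with nonnegative integer coefficients. Proposition \ref{prop:ranktwo} now reads
\begin{equation}\label{eq:positive}
Z_g=8^{g-1}\Big(W_0+2\sum_{n=1}^{g-1}W_nQ_n\Big),
\end{equation}
and every Chern number is a nonnegative multiple of $8^{g-1}$.

If $\mu_1>2g-2$, the Chern number is zero by Theorem \ref{thm:NR}. Otherwise put $n=g-1$. Since $W_n=1$, it suffices to find an array of weight $\prod_as_a^{\mu_a}$ which is counted by $Q_n$. Let $v_1\leq\ldots\leq v_{3n}$ be the sequence in which each $a$ occurs $\mu_a$ times, and set
\[
\tau_{i,1}=v_i,\qquad\tau_{i,2}=v_{2n+i},\qquad\tau_{i,3}=v_{n+i}\qquad(1\leq i\leq n).
\]
No value occurs more than $2n$ times, so $v_i<v_{2n+i}$. Also $\tau_{i',1}\leq\tau_{i,2}$ for all $i$ and $i'$. Thus \eqref{eq:cyl} holds for $j=1$. It fails for $j=2$ because $\tau_{i,3}\leq\tau_{i,2}$.
\end{proof}

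\begin{remark}
For $g=2$, formula \eqref{eq:positive} gives $c_3=0$, $c_2c_1=24$ and $c_1^3=32$. For $g=3$, the nonzero Chern numbers divided by $64$ are
\[
\begin{array}{ccccccccc}
c_4c_2&c_4c_1^2&c_3^2&c_3c_2c_1&c_3c_1^3&c_2^3&c_2^2c_1^2&c_2c_1^4&c_1^6\\ \hline
7&14&14&36&56&64&96&144&224
\end{array}
\]
The first two entries agree with Theorem \ref{thm:top}\eqref{it:numbers}.
\end{remark}

\section{More on Bethe roots}\label{sec:roots}

It remains to prove Theorem \ref{thm:roots}. We first follow the Bethe roots along the interval $[0,1)$ and then describe their collisions at $t=1$.

\subsection{Continuation along the unit interval}
For $-1<t<1$ let $\varphi_t\colon\R\to\R$ be the odd real analytic function with
\[
e^{\ii\varphi_t(\theta)}=\frac{e^{\ii\theta}-t}{1-te^{\ii\theta}}.
\]
It satisfies $\varphi_t'(\theta)=(1-t^2)/|1-te^{\ii\theta}|^2>0$ and $\varphi_t(\theta+2\pi)=\varphi_t(\theta)+2\pi$. Writing $z_j=e^{\ii\theta_j}$, we have $F_j=(-1)^{r-1}e^{\ii f_j}$ with
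\[
f_j(\theta)=k\theta_j+\ii s\,(\partial_jV)(e^{\ii\theta})+\sum_{l\neq j}\varphi_t(\theta_j-\theta_l),
\]
and $\partial f_j/\partial\theta_l=\partial_l\log F_j$. So \eqref{eq:bethe} holds if and only if
\begin{equation}\label{eq:logbethe}
f_j(\theta)=2\pi n_j+\pi(r+1-2j),\qquad j=1,\ldots,r,
\end{equation}
for some $\bn\in\Z^r$.

For $s=0$, the map $f\colon\R^r\to\R^r$ is the gradient of a function whose Hessian is at least $k\Id$. It is therefore a diffeomorphism, and \eqref{eq:logbethe} has a unique real solution $\theta^\bn(t)$. By the implicit function theorem, this solution is analytic in $t$ and extends analytically to small $s$ near every $t\in(-1,1)$. We put $z^\bn=e^{\ii\theta^\bn}$. Since $\varphi_t$ is odd and $\sum_j\partial_jV=0$, summing \eqref{eq:logbethe} over $j$ gives $k\sum_j\theta_j=2\pi|\bn|$. This proves part \eqref{it:product}.

Next we check the labelling. At $t=s=0$ we have $f_j=(k+r)\theta_j-\sum_l\theta_l$. The Jacobian is invertible, so a Bethe root is determined by its constant term. The constant term has a lift with
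\begin{equation}\label{eq:alcove}
\theta_1>\ldots>\theta_r>\theta_1-2\pi,
\end{equation}
which is unique up to powers of the shift $\theta\mapsto(\theta_r+2\pi,\theta_1,\ldots,\theta_{r-1})$. Under \eqref{eq:logbethe}, condition \eqref{eq:alcove} becomes $n_1\geq\ldots\geq n_r\geq n_1-k$, and the shift becomes $\bn\mapsto(n_r+k,n_1,\ldots,n_{r-1})$. Each orbit contains exactly one vector with $k>n_1$ and $n_r\geq0$. From now on we fix such an $\bn$.

For $s=0$ the entries of $z^\bn$ stay distinct on $[0,1)$. Indeed, $\theta_j-\theta_l=2\pi a$ with $a\in\Z$ would imply $f_j-f_l=2\pi a(k+r)$. But \eqref{eq:logbethe} gives $0<f_j-f_l<2\pi(k+r)$ for $j<l$. Hence the $s$-coefficients of $\Theta(z^\bn)^{g-1}U(z^\bn)$ are analytic along $[0,1)$.

\subsection{The limit}
Put $\varepsilon=\sqrt{(1-t)/(1+t)}$. For $0<|\theta|<2\pi$ we have
\[
\varphi_t(\theta)=\pi\operatorname{sgn}(\theta)-2\arctan\big(\varepsilon^2\cot(\theta/2)\big).
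\]
On the region \eqref{eq:alcove}, and on a complex neighbourhood of it, \eqref{eq:logbethe} therefore takes the form
\begin{equation}\label{eq:weak}
k\theta_j+\ii s\,(\partial_jV)(e^{\ii\theta})-2\sum_{l\neq j}\arctan\Big(\varepsilon^2\cot\frac{\theta_j-\theta_l}2\Big)=2\pi n_j.
\end{equation}
Let $\vartheta(s)$ be the analytic solution of
\[
k\vartheta_j+\ii s\,(\partial_jV)(e^{\ii\vartheta})=2\pi n_j
\]
with $\vartheta(0)=2\pi\bn/k$. Then $w^\bn=e^{\ii\vartheta}$, and the Jacobian matrix of this system is $B=B^\bn$.

We call the level sets $O$ of $j\mapsto n_j$ \emph{blocks}. By uniqueness, $\vartheta$ is constant on each block, so $B$ commutes with $\Aut(\bn)$. As a representation of this group,
\[
\C^r=(\C^r)^{\Aut(\bn)}\oplus\bigoplus_OY_O,
\]
where $Y_O$ consists of the vectors which are supported on $O$ and have sum zero. The nonzero $Y_O$ are irreducible, nontrivial and pairwise nonisomorphic. Hence $B$ preserves the decomposition and acts on $Y_O$ by a scalar $b_O(s)$, with $b_O(0)=k$. For $|O|=1$ we set $b_O=k$.

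Now substitute $\theta=\vartheta+\varepsilon y$ into \eqref{eq:weak}, subtract $2\pi n_j$ and divide by $\varepsilon$. As long as the entries of $y$ are distinct within each block, the resulting equations are analytic in $(y,\varepsilon,s)$ at $\varepsilon=0$. Pairs $j,l$ in different blocks contribute $O(\varepsilon)$, because $0<|\vartheta_j(0)-\vartheta_l(0)|<2\pi$. At $\varepsilon=0$ we are left with
\begin{equation}\label{eq:limitsystem}
(By)_j-\sum_{\substack{l\neq j\\ n_l=n_j}}\frac4{y_j-y_l}=0.
\end{equation}
Let $h^O$ be the vector of zeros of the Hermite polynomial of degree $|O|$, in decreasing order. It lies in $Y_O$. By Lemma \ref{lem:hermite}, a solution of \eqref{eq:limitsystem} is given by
\[
y|_O=2\,b_O^{-1/2}\,h^O.
\]
The Jacobian matrix of \eqref{eq:limitsystem} at this solution is $B+\bigoplus_Ob_O\Lambda_{|O|}$, with $\Lambda_n$ as in that lemma. The matrix $\Lambda_{|O|}$ kills constant vectors and preserves $Y_O$. So the Jacobian determinant is
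\begin{equation}\label{eq:jacobian}
\det B\cdot\prod_O\det(\Id+\Lambda_{|O|})=\det B\cdot\prod_O|O|!=|\Aut(\bn)|\cdot\det B.
\end{equation}

This is nonzero for small $s$. The solution therefore extends to a solution $y(\varepsilon,s)$ which is analytic near $(0,0)$. For $s=0$ and small $\varepsilon>0$, the vector $\vartheta+\varepsilon y$ is real and satisfies \eqref{eq:alcove}. It thus solves \eqref{eq:logbethe} and equals $\theta^\bn(t)$. By local uniqueness, the two solutions also agree as germs in $s$.

Dividing the equations by $\varepsilon$ and rescaling the unknowns by $\varepsilon$ leaves the Jacobian matrix unchanged. Hence $\det(\partial_l\log F_j)$ at $z^\bn$ is analytic in $(\varepsilon,s)$, and its value at $\varepsilon=0$ is \eqref{eq:jacobian}. The remaining factor of $\Theta$ is
\[
\prod_{j\neq l}\frac{1-tz_j/z_l}{1-z_j/z_l}=\prod_{j<l}\bigg(t+\frac{(1-t)^2}{4\sin^2\big((\theta_j-\theta_l)/2\big)}\bigg).
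\]
Here $(1-t)^2$ vanishes to order $4$ in $\varepsilon$, while each denominator is a unit or $\varepsilon^2$ times a unit. So this factor is analytic and equals $1$ at $\varepsilon=0$. Finally, $U(z^\bn)$ is analytic with value $U(w^\bn)$ at $\varepsilon=0$. This completes the proof of Theorem \ref{thm:roots}.\qed

\section{Auxiliary lemmas}\label{sec:aux}

The first lemma is classical. The equations are due to Stieltjes, and the spectrum of the matrix can be found in \cite{ABCOP}. We include a proof since it is short.

\begin{lemma}\label{lem:hermite}
Let $h_1>\ldots>h_n$ be the zeros of the Hermite polynomial $H_n$. Let $\Lambda_n$ be the symmetric $n\times n$ matrix with off-diagonal entries $-(h_j-h_l)^{-2}$ and row sums zero. Then
\[
\sum_jh_j=0,\qquad h_j=\sum_{l\neq j}\frac1{h_j-h_l},\qquad\det(\Id+\Lambda_n)=n!.
\]
\end{lemma}

\begin{proof}
The polynomial $H_n$ is killed by the operator $\mathcal H=\frac{d^2}{dx^2}-2x\frac d{dx}+2n$. For any polynomial $Q$ of degree $n$ with simple zeros $y_1,\ldots,y_n$ we have
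\[
E_j(y)\coloneqq y_j-\sum_{l\neq j}\frac1{y_j-y_l}=-\frac{(\mathcal HQ)(y_j)}{2Q'(y_j)}.
\]
So $E_j(h)=0$, and summing over $j$ gives $\sum_jh_j=0$. The Jacobian matrix of $E$ at $h$ is $\Id+\Lambda_n$.

Perturb $H_n$ by a polynomial $q$ of degree less than $n$. To first order, this moves $h_j$ by $-q(h_j)/H_n'(h_j)$ and changes $E_j$ by $-(\mathcal Hq)(h_j)/(2H_n'(h_j))$. Hence $\Id+\Lambda_n$ is conjugate to $\mathcal H/2$ acting on polynomials of degree less than $n$. In the monomial basis this operator is triangular, with diagonal entries $n,n-1,\ldots,1$.
\end{proof}

The second lemma is an instance of the lattice path method for cylindric tableaux of Gessel and Krattenthaler \cite{GK}. We use the notation of Section \ref{sec:ranktwo}.

\begin{lemma}\label{lem:cyl}
For $n\geq1$, the total weight of $\mathcal T_{n,2}$ is $\rho_n$ and the total weight of $\mathcal T_{n,3}$ is $e_1^n\iota_n$.
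\end{lemma}

\begin{proof}
Let $v$ be a new variable. Consider multiplication by
\[
\prod_a(1+s_ay)=R(-y^2)+y\,I(-y^2)
\]
on the free module with basis $1,y,\ldots,y^{2n-1}$, where $y^{2n}=(-1)^{n-1}v$. Let $D_0$ be its $n\times n$ minor from the even powers of $y$ to the even powers, and $D_1$ the minor from the even powers to the odd powers. We compute both in two ways.

On the span of the even powers, multiplication by $1+cy^2$ has determinant $1+c^nv$. Factoring $R$ and $I/e_1$ into linear factors and using \eqref{eq:rhoiota}, we get
\begin{equation}\label{eq:minors}
D_0=1+\rho_nv+O(v^2),\qquad D_1=e_1^n\big(1+\iota_nv+O(v^2)\big).
\end{equation}

On the other hand, a basis vector of the $n$-th exterior power is a configuration of $n$ particles on the cycle $\Z/2n$. The operator $1+s_ay$ lets any subset of the particles take one step forward, with weight $s_a$ per step. Terms in which two particles end on the same site vanish. A step from $2n-1$ to $0$ has the additional weight $v$, since the sign in $y^{2n}=(-1)^{n-1}v$ cancels the sign of the cyclic reordering.

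We apply these operators for $a=1,\ldots,\ell$ in turn and lift the configurations to periodic ones on $\Z$, where particle $i$ starts at $2i$. The particles keep their order. If they end on all even sites or on all odd sites, each of them has therefore made the same number $h$ of steps. This number is even in the first case and odd in the second, and the power of $v$ is $\lfloor h/2\rfloor$.

Let $\tau_{i,j}$ be the value of $a$ at which particle $i$ takes its $j$-th step, so that $\tau_{i,j}<\tau_{i,j+1}$. The site which particle $i$ enters with its $(j+1)$-st step is the one which particle $i+1$ leaves with its $j$-th step. So there is no collision if and only if $\tau_{i+1,j}\leq\tau_{i,j+1}$. These are the conditions \eqref{eq:cyl}. The coefficients of $v$ in $D_0$ and $D_1$ are thus the total weights of $\mathcal T_{n,2}$ and $\mathcal T_{n,3}$, and the claim follows from \eqref{eq:minors}.
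\end{proof}

\end{document}
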